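\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Wh}{\mathrm{Wh}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Homeomorphism groups in o-minimal structures]{Homeomorphism groups in o-minimal structures: failure of the Mather--Thurston theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

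\begin{abstract}
By work of Mather and Thurston, the classifying space of the homeomorphism group of a closed manifold keeps its homology when the group is made discrete. We show that this is false for the homeomorphisms definable in any o-minimal expansion of the real field: it fails for every sphere of dimension at least $9$, in degree at most $9$. The reason is that a flat bundle with compact definable fiber and definable monodromy is always fiber homotopy equivalent to a smooth bundle of compact manifolds.
\end{abstract}

\maketitle

\section{Introduction}

We answer in the negative the o-minimal case of a question going back to Haefliger and Thurston: can every bundle of manifolds be made flat, up to cobordism, without leaving a given class of homeomorphisms? For each $n\geq 9$ we find a semialgebraic $S^n$-bundle over $S^9$ which is not framed cobordant to a flat definable bundle in any o-minimal expansion of the real field (Theorem \ref{spheres}). The main step is a smoothing theorem for flat definable bundles with arbitrarily singular compact fibers (Theorem \ref{smoothing}). It extends to such bundles the index theorems of Bismut and Lott \cite{BL} and of Dwyer, Weiss and Williams \cite{DWW}. As a consequence, some finitely presented group acts on a closed manifold with a representation on homology which no definable action on a compact set can reproduce (Corollary \ref{wild}).

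Let us fix the setting. Throughout, {\bf definable} means definable with parameters in a fixed o-minimal expansion of the field $\R$ (see \cite{vdD}). The results are already of interest for semialgebraic sets. For a compact definable set $X$, let $\Def(X)$ be the simplicial group whose $k$-simplices are the definable homeomorphisms of $\Delta^k\times X$ commuting with the projection to $\Delta^k$. Its $0$-simplices form the discrete group $\Def(X)^\delta$ of definable homeomorphisms of $X$. A {\bf definable action} of an abstract group $\Gamma$ on $X$ is a homomorphism $\Gamma\to\Def(X)^\delta$, and a {\bf flat definable bundle} is a bundle with fiber $X$ and structure group $\Def(X)^\delta$. There are maps of classifying spaces
\begin{equation}\label{comparison}
B\Def(X)^\delta\longrightarrow B\Def(X)\longrightarrow B\Homeo(X).
\end{equation}
If $X$ is a compact polyhedron, $\Def(X)$ contains the simplicial group $\PL(X)$ of piecewise linear homeomorphisms. By a {\bf smooth bundle} we mean a bundle whose fiber is a compact smooth manifold, possibly with boundary, and whose structure group is the diffeomorphism group with its usual topology. Call a map {\bf homologically $d$-connected} if it induces an isomorphism in integral homology in degrees $<d$ and a surjection in degree $d$.

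For a closed $n$-manifold $M$, the map $B\Homeo(M)^\delta\to B\Homeo(M)$ is an isomorphism in homology. This was announced by Thurston \cite{Th}, on the basis of Mather's acyclicity theorem \cite{Ma}, and is proved in \cite{Mc}. Tsuboi \cite{Ts} obtained the same result for $C^1$ diffeomorphisms. For more regular classes of maps, the conjecture of Haefliger and Thurston predicts that the corresponding map is still homologically $(n+1)$-connected (see \cite[\S1]{N1}). Its piecewise linear version was proved by Greenberg \cite{Gr} for $n=1$ and by Nariman \cite{N2} for $n=2$. As far as we know the definable case has not been treated before. Mather's argument repeats a homeomorphism infinitely often, so it is not available here. Neither are the obstructions built from derivatives, since a definable homeomorphism need not even be Lipschitz.

We shall see that for $X=S^n$, $n\geq 9$, neither the first map in (\ref{comparison}) nor the composite is homologically $9$-connected. Thus the analogue of Thurston's theorem fails, and it does so within the range of the Haefliger--Thurston conjecture. The statement about the first map is the significant one. Indeed definable topology is closer to piecewise linear than to general topology, by the o-minimal Hauptvermutung \cite{Sh}, so one does not expect the second map to be an equivalence. For suitable manifolds of large odd dimension the failure occurs even rationally, in degree $5$ (Theorem \ref{rational}). We do not decide what happens in dimension at most $8$, and our obstruction says nothing about the conjecture for diffeomorphisms.

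\section{Gauges}

We shall thicken a definable set by taking small sublevel sets of a function which vanishes exactly on it. The following class of functions is convenient. A {\bf gauge} on $\R^m$ is a function presented in the form
\[ f(z)=\min_{x\in X}F(x,z), \]
where $X$ is a nonempty compact definable set, $F\colon X\times\R^m\to[0,\infty)$ is definable and continuous, and the gradient $\nabla_zF$ exists and is continuous on $X\times \R^m$. We let $\partial f(z)$ be the convex hull of
\[ \{\nabla_zF(x,z)\mid x\in X,\ F(x,z)=f(z)\}. \]
This is the generalized gradient of \cite{Cl}, but we only need the following elementary properties. A gauge is definable and locally Lipschitz. The sets $\partial f(z)$ are nonempty, compact, convex and locally uniformly bounded. By the compactness of $X$ and Carath\'eodory's theorem, the set $\{(z,p)\mid p\in\partial f(z)\}$ is closed and definable. Hence, for $a\in\R$, the condition ``$\langle p,v\rangle>a$ for all $p\in\partial f(z)$'' is open in $(z,v)$. We refer to this as {\bf semicontinuity}.

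\begin{remark}\label{chain}
Let $\gamma$ be a $C^1$ curve such that $f\circ\gamma$ is differentiable at $s$. Then
\[ (f\circ\gamma)'(s)=\langle p,\gamma'(s)\rangle\qquad\text{for all }p\in\partial f(\gamma(s)). \]
Indeed, if $x$ realizes the minimum at $\gamma(s)$, the nonnegative function $F(x,\gamma(\cdot))-f(\gamma(\cdot))$ vanishes at $s$, and so does its derivative. The formula then passes to convex combinations. In particular $\partial f(z)=\{\nabla f(z)\}$ wherever $f$ is differentiable.
\end{remark}

The next lemma says that the gradients of gauges cannot cancel near a common zero. For two polynomials it is due to Milnor \cite[\S3]{Mi}, and Durfee \cite{Du} used it to prove the uniqueness of algebraic neighborhoods. For generalized gradients in o-minimal structures see also \cite{BDLS}.

\begin{lemma}\label{cancel}
Let $f_1,\dots,f_r$ be gauges vanishing at $z^*\in\R^m$. Then for all $z$ sufficiently close to $z^*$ the following holds: if $\sum_a w_ap_a=0$ with $w_a>0$ and $p_a\in\partial f_a(z)$ for all $a$, then $f_1(z)=\dots=f_r(z)=0$.
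\end{lemma}

\begin{proof}
The set $C$ of the points $z$ where the implication fails is definable and does not contain $z^*$. Suppose that $z^*$ is in its closure. By curve selection there is a definable curve $\gamma\colon(0,1)\to C$ tending to $z^*$ at $0$. After shrinking the interval, $\gamma$ and the functions $f_a\circ\gamma$ are $C^1$, and each $(f_a\circ\gamma)'$ has constant sign. Since $f_a\circ\gamma$ is nonnegative and tends to $0$, it either vanishes identically or has positive derivative. The second alternative holds for some $a$, because $\gamma$ lies in $C$. Fix $s$ and take $w_a,p_a$ witnessing $\gamma(s)\in C$. By Remark \ref{chain},
\[ 0=\sum_aw_a\langle p_a,\gamma'(s)\rangle=\sum_aw_a(f_a\circ\gamma)'(s)>0, \]
which is absurd.
\end{proof}

The neighborhood of $z^*$ does not depend on the weights $w_a$. However, a weighted sum of gauges can be small because a weight is small, while the corresponding gauge is not. To deal with this situation we need gauges with an additional property, which holds also far from their zeros.

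\begin{lemma}\label{graph}
Let $X\subset\R^N$ be a nonempty compact definable set and let $g\colon X\to\R^N$ be definable and continuous. There is a gauge $\varphi$ on $\R^N\times\R^N$ whose zero set is the graph of $g$ and such that, whenever $u\in X$ and $v\neq g(u)$,
\[ \langle q,v-g(u)\rangle>0\qquad\text{for all }(p,q)\in\partial\varphi(u,v). \]
\end{lemma}

\begin{proof}
For $r>0$ let
\[ \mu(r)=\min\bigl(\{1\}\cup\{|x-x'|^2\mid x,x'\in X,\ |g(x)-g(x')|\geq r\}\bigr). \]
This function is definable, positive and nondecreasing. Choose $0<a\leq 1$ such that $\mu$ is $C^1$ on $(0,a)$. Put $\sigma(r)=ar/(1+r)$ and
\[ \eta(r)=\sigma(r)^2\mu(\sigma(r))\quad(r>0),\qquad\eta(0)=0. \]
On $(0,\infty)$ the function $\eta$ is $C^1$, with $\eta'>0$ and $0<\eta<\mu$. Since $\eta(r)\leq r^2$ we have $\eta'(0)=0$. By o-minimality $\eta'(r)$ has a limit in $[0,\infty]$ as $r\to0$, and by the mean value theorem this limit is $0$. So $y\mapsto\eta(|y|)$ is $C^1$ on $\R^N$, and
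\[ F(x,u,v)=|u-x|^2+\eta(|v-g(x)|),\qquad\varphi(u,v)=\min_{x\in X}F(x,u,v) \]
defines a gauge whose zero set is the graph of $g$.

Let $u\in X$ and $R=|v-g(u)|>0$. If $x$ realizes the minimum at $(u,v)$, then
\[ |u-x|^2\leq F(x,u,v)\leq F(u,u,v)=\eta(R)<\mu(R). \]
By the definition of $\mu$ this gives $|g(x)-g(u)|<R$. Therefore
\[ \langle v-g(x),v-g(u)\rangle\geq R^2-R\,|g(x)-g(u)|>0. \]
In particular $v\neq g(x)$, so $\nabla_vF(x,u,v)$ is a positive multiple of $v-g(x)$. We conclude by taking convex combinations.
\end{proof}

\begin{fact}\label{retract}
Let $f\colon K\to[0,\infty)$ be a continuous definable function on a compact definable set. For all sufficiently small $\varepsilon>0$, the inclusion $f^{-1}(0)\subset f^{-1}[0,\varepsilon]$ is a homotopy equivalence.
\end{fact}

\begin{proof}
By \cite[Thm.~4.5]{Co} we can assume that $K$ is a finite simplicial complex and that $f$ is affine on each simplex. Take $\varepsilon$ below all the positive values of $f$ at the vertices, and retract linearly onto the subcomplex spanned by the other vertices.
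\end{proof}

\section{Smoothing}

\begin{theorem}\label{smoothing}
Every flat definable bundle $E\to B$ over a finite CW complex is fiber homotopy equivalent to a smooth bundle.
\end{theorem}

It would not suffice to embed the fibers $E_b$ in a Euclidean space and thicken each of them, because the admissible thickness may tend to $0$ as $b$ varies. We shall instead replace $E_b$ by its product $Z_b$ with a cell, whose dimension depends on $b$. There will be only finitely many different sets $Z_b$, and they admit a uniform thickening.

\begin{proof}
Up to homotopy, $B$ is a retract of a closed smooth manifold: take the double of a smooth regular neighborhood of a polyhedron homotopy equivalent to $B$. Flat definable bundles and smooth bundles are stable under pullback, so we can assume that $B$ is a closed smooth manifold. We can also assume that the fiber $X$ is a nonempty subset of the closed unit ball $D\subset\R^N$.

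Cover $B$ by contractible open sets $U_1,\dots,U_k$ whose pairwise intersections are connected or empty. The flat structure gives continuous maps $h_i\colon E|U_i\to X$, homeomorphic on each fiber, such that $h_j=g_{ji}\circ h_i$ over $U_i\cap U_j$ for a single $g_{ji}\in\Def(X)^\delta$. Choose smooth functions $t_i,s_i,\lambda_i\colon B\to[0,1]$ with closed supports in $U_i$ such that
\[ \textstyle\sum_it_i=1,\qquad s_i=1\text{ on }\supp t_i,\qquad\lambda_i=1\text{ on }\supp s_i. \]

Let $m=kN$ and write the points of $\R^m$ as $z=(z_1,\dots,z_k)$ with $z_j\in\R^N$. For each pair $(i,j)$ with $U_i\cap U_j\neq\emptyset$, including $i=j$, let $\varphi_{ij}$ be the gauge given by Lemma \ref{graph} for $g_{ji}$, and put $f_{ij}(z)=\varphi_{ij}(z_i,z_j)$. Let $\psi(v)=\max(|v|^2-1,0)^2$ and $f_0(z)=\sum_j\psi(z_j)$. Then $f_0$ and the $f_{ij}$ are gauges on $\R^m$. Moreover $f_0$ is proper and $C^1$, and
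\begin{equation}\label{psi}
\langle\nabla\psi(v),v-y\rangle\geq0\qquad(v\in\R^N,\ y\in D).
\end{equation}
For $(b,z)\in B\times\R^m$ define
\begin{align*}
\Phi(b,z)&=f_0(z)+\sum_{i,j}t_i(b)s_j(b)f_{ij}(z),\\
\partial\Phi(b,z)&=\nabla f_0(z)+\sum_{i,j}t_i(b)s_j(b)\,\partial f_{ij}(z).
\end{align*}
The function $\Phi$ is continuous and proper, and each $\Phi_b=\Phi(b,\cdot)$ is definable. The sets $\partial\Phi(b,z)$ are compact and convex, and they satisfy semicontinuity in $(b,z)$.

Let $J(b)=\{j\mid s_j(b)>0\}$. This set contains all the indices $i$ with $t_i(b)>0$, and there is at least one such index. It follows that the zero set of $\Phi_b$ is
\begin{equation}\label{zeros}
Z_b=\{z\in D^k\mid\text{for some }e\in E_b,\ z_j=h_j(e)\text{ for all }j\in J(b)\}.
\end{equation}
The point $e$ is unique, and $Z_b$ is the product of $E_b$ with one copy of $D$ for each $j\notin J(b)$. Define a continuous map over $B$ by
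\[ \iota\colon E\to B\times\R^m,\qquad\iota(e)=\bigl(b,(\lambda_j(b)h_j(e))_{j}\bigr)\quad(e\in E_b), \]
where the $j$-th entry is $0$ if $b\notin U_j$. On $E_b$ this is a section of the projection $Z_b\to E_b$, hence a homotopy equivalence $E_b\to Z_b$.

\begin{claim}\label{uniform}
There is $c>0$ such that $0\notin\partial\Phi(b,z)$ whenever $0<\Phi(b,z)<4c$.
\end{claim}

Otherwise there is a sequence $(b^\nu,z^\nu)$ with $0\in\partial\Phi(b^\nu,z^\nu)$ and $0<\Phi(b^\nu,z^\nu)\to0$. Passing to a subsequence, we can assume that it converges to a point $(b,z)$, and that the sets $I=\{i\mid t_i(b^\nu)>0\}\neq\emptyset$ and $J=J(b^\nu)$ do not depend on $\nu$. The gauges $f_{ij}$ with positive weight at $b^\nu$ are those with $(i,j)\in I\times J$. We have $z\in Z_b$; let $e\in E_b$ be as in (\ref{zeros}). If $i\in I$, then $b\in\supp t_i$, so $s_i(b)=1$ and $z_i=h_i(e)$. If $j\in J$, then $b\in\supp s_j\subset U_j$, so $h_j(e)$ is defined. Thus
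\begin{equation}\label{limit}
z_i\in X\quad\text{and}\quad g_{ji}(z_i)=h_j(e)\qquad\text{for all }(i,j)\in I\times J.
\end{equation}

Case 1: $z_j=h_j(e)$ for all $j\in J$. Then $f_0$ and the $f_{ij}$ with $(i,j)\in I\times J$ vanish at $z$. By Lemma \ref{cancel} they vanish at $z^\nu$ for large $\nu$. This contradicts $\Phi(b^\nu,z^\nu)>0$.

Case 2: $z_j\neq h_j(e)$ for some $j\in J$. Fix such a $j$ and note that $j\notin I$. So in $\Phi_{b^\nu}$ the $j$-th variable occurs only in $f_0$ and as the second argument of the $\varphi_{ij}$ with $i\in I$. The $j$-th component of the relation $0\in\partial\Phi(b^\nu,z^\nu)$ therefore reads
\[ 0=\nabla\psi(z^\nu_j)+\sum_{i\in I}t_i(b^\nu)s_j(b^\nu)\,q_i^\nu,\qquad(p_i^\nu,q_i^\nu)\in\partial\varphi_{ij}(z_i^\nu,z_j^\nu). \]
Take the scalar product with $z_j^\nu-h_j(e)$. The first term gives a nonnegative number by (\ref{psi}). For large $\nu$ each of the others gives a positive number, by (\ref{limit}), Lemma \ref{graph} and semicontinuity. This contradiction proves the claim.

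\medskip
Let $\Omega=\{0<\Phi<4c\}$. At each point of $\Omega$, the compact convex set $\partial\Phi$ misses the origin, so some vector has scalar product $>1$ with all its elements. By semicontinuity and a partition of unity we obtain a smooth map $\xi\colon\Omega\to\R^m$ such that
\begin{equation}\label{field}
\langle p,\xi(b,z)\rangle>1\qquad\text{for all }p\in\partial\Phi(b,z).
\end{equation}
Let $\Psi$ be the convolution of $\Phi$, in the variable $z$, with a smooth probability density supported in the ball of radius $\delta$. (Distance functions are smoothed in the same way in \cite{GS}.) Since $\Phi$ depends on $b$ only through the smooth weights $t_is_j$, the function $\Psi$ is smooth on $B\times\R^m$. Put $W=\{\Psi\leq2c\}$.

\begin{claim}\label{bundle}
If $\delta$ is small, then $\{\Phi\leq c\}\subset W\subset\{\Phi<3c\}$, and $\langle\nabla_z\Psi,\xi\rangle>0$ on $\{\Psi=2c\}$. Consequently $W\to B$ is a smooth bundle.
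\end{claim}

The compact set $\{\Phi\leq c\}$ has positive distance from $\{\Phi\geq3c/2\}$, and $\{\Phi\leq5c/2\}$ has positive distance from $\{\Phi\geq3c\}$. So for small $\delta$ we have $\Psi<2c$ on $\{\Phi\leq c\}$ and $\Psi>2c$ on $\{\Phi\geq3c\}$. This gives the inclusions, and shows that $\{\Psi=2c\}$ lies in the compact set $K=\{c\leq\Phi\leq3c\}$. By (\ref{field}), semicontinuity and compactness, for small $\delta$ we have $\langle p,\xi(b,z)\rangle>1$ whenever $(b,z)\in K$, $|z'-z|\leq\delta$ and $p\in\partial\Phi(b,z')$. By Rademacher's theorem and Remark \ref{chain}, $\nabla_z\Psi(b,z)$ is an average of such vectors $p$. This gives the inequality. Hence $W$ is a compact smooth manifold with boundary $\{\Psi=2c\}$, and both $W\to B$ and $\partial W\to B$ are submersions. The claim follows from Ehresmann's theorem.

\begin{claim}\label{fiber}
For each $b\in B$, the inclusion $Z_b\subset W_b$ is a homotopy equivalence.
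\end{claim}

By Fact \ref{retract} there is $0<\varepsilon<c$, depending on $b$, such that the inclusion of $Z_b$ in $L=\{\Phi_b\leq\varepsilon\}$ is a homotopy equivalence. Multiply the vector field $-\xi(b,\cdot)$ by a nonnegative smooth function which has compact support in $\{0<\Phi_b<4c\}$ and equals $1$ on $\{\varepsilon\leq\Phi_b\leq3c\}$. Consider the resulting flow on $\R^m$. Along a trajectory all our gauges are locally Lipschitz, hence differentiable almost everywhere. By Remark \ref{chain} and (\ref{field}), $\Phi_b$ is nonincreasing along the trajectory, and it decreases with speed at least $1$ while its value is in $[\varepsilon,3c]$. So the forward flow preserves $L$, and at time $3c$ it maps $W_b$ into $L$. It also preserves $W_b$, by the inequality in Claim \ref{bundle}. Hence the time $3c$ map is a homotopy inverse of the inclusion $L\subset W_b$, and the claim is proved.

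\medskip
We have shown that $\iota\colon E\to W$ is a map of bundles over $B$ which is a homotopy equivalence on each fiber. By Dold's theorem \cite[Thm.~6.3]{Do} it is a fiber homotopy equivalence.
\end{proof}

\section{Characteristics}

To apply Theorem \ref{smoothing} we need invariants of fibrations which vanish on smooth bundles. Let $A(Y)$ be Waldhausen's algebraic $K$-theory of a space $Y$, and let $A^{\%}(Y)\to A(Y)$ be the assembly map. Here $A^{\%}(Y)$ is the infinite loop space of the smash product of $Y_+$ with the spectrum of $A(*)$. The unit map fits into a fiber sequence of infinite loop spaces
\[ Q(S^0)\longrightarrow A(*)\stackrel{\kappa}{\longrightarrow}\Wh, \]
where $Q(S^0)=\Omega^\infty\Sigma^\infty S^0$ and $\Wh$ is the smooth Whitehead space of a point, which is connected.

Let $p\colon E\to B$ be a fibration over a CW complex, with fibers homotopy equivalent to finite complexes. Its {\bf characteristic} $\chi(p)$ is a section of the associated fibration with fibers $A(E_b)$, see \cite{DWW}. Collapsing each fiber to a point we get a map $\bar\chi(p)\colon B\to A(*)$, which sends $b$ to the class of the pointed space $(E_b)_+$. We put
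\[ w(p)=\kappa\circ\bar\chi(p)\colon B\to\Wh. \]
Up to homotopy these maps commute with pullback and depend only on the fiber homotopy type of $p$. Let $K(\R)$ be the algebraic $K$-theory space of the discrete field $\R$. The linearization map $A(*)\to K(\R)$ carries $\bar\chi(p)$ to the alternating sum of the flat vector bundles $H_i(E_b;\R)$ \cite[\S6]{DWW}.

\begin{fact}[{\cite[\S8 and \S10]{DWW}; for (1) see also \cite{RS}}]\label{index}
Suppose that $B$ is a finite complex.
\begin{enumerate}
\item If $p$ is a smooth bundle, then $\bar\chi(p)$ factors up to homotopy through $Q(S^0)\to A(*)$.
\item If $\chi(p)$ lifts up to homotopy along the fiberwise assembly map, then $p$ is fiber homotopy equivalent to a bundle of compact topological manifolds, possibly with boundary.
\end{enumerate}
\end{fact}

The map $w(p)$ is adjoint to a map of spectra with source $\Sigma^\infty B_+$. So it induces homomorphisms
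\[ w(p)_*\colon\pi^s_d(B_+)\to\pi_d(\Wh), \]
where $\pi_d^s(B_+)$ is the bordism group of closed stably framed $d$-manifolds over $B$.

\begin{proposition}\label{vanish}
Let $p$ be a flat definable bundle over a CW complex $B$. On each finite subcomplex, $\bar\chi(p)$ factors up to homotopy through $Q(S^0)$ and $w(p)$ is nullhomotopic. In particular $w(p)_*=0$.
\end{proposition}

\begin{proof}
Combine Theorem \ref{smoothing} with Fact \ref{index}(1), and note that each element of $\pi^s_d(B_+)$ comes from a finite subcomplex.
\end{proof}

This has a concrete consequence for representations. A flat real vector bundle $V$ over $B$ has {\bf Borel classes} $\beta_j(V)\in H^{4j+1}(B;\R)$, $j\geq1$. They are pulled back from primitive classes on $K(\R)$, so they are additive, and they satisfy $\beta_j(V^*)=-\beta_j(V)$. By \cite{Bo}, $\beta_j$ is nonzero on the standard representation of $SL_k(\Z)$ when $k$ is large with respect to $j$. For smooth actions on closed manifolds the following formula is due to Bismut and Lott \cite{BL}.

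\begin{corollary}\label{borel}
For every definable action of a group $\Gamma$ on a compact definable set $X$ and every $j\geq1$,
\[ \sum_i(-1)^i\beta_j\bigl(H_i(X;\R)\bigr)=0\quad\text{in }H^{4j+1}(\Gamma;\R). \]
\end{corollary}

\begin{proof}
A real cohomology class of $B\Gamma$ vanishes if it vanishes on all finite subcomplexes. On these our class is pulled back from $Q(S^0)$, by Proposition \ref{vanish}. But $Q(S^0)$ has no real cohomology in positive degrees.
\end{proof}

\begin{example}
Let $\Gamma$ have finite index in $SL_k(\Z)$, with $k$ large. Restriction to $\Gamma$ is injective in real cohomology, so $\beta_1(\R^k)\neq0$ on $\Gamma$. Hence $\Gamma$ has no definable action on a compact definable set whose reduced real homology is the standard representation, concentrated in one degree.
\end{example}

We also need to know $w$ on spherical fibrations. Let $BG$ be the classifying space of stable spherical fibrations, and let $\alpha\colon BG\to A(*)$ be Waldhausen's map. If $p$ is a fibration of pointed $n$-spheres with stable class $x\colon B\to BG$, then the map sending $b$ to the class of the pointed space $E_b$ is $(-1)^n\alpha\circ x$. Additivity for the cofiber sequence $S^0\to(E_b)_+\to E_b$ gives $\bar\chi(p)\simeq1+(-1)^n\alpha\circ x$. Therefore
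\begin{equation}\label{spherical}
w(p)\simeq(-1)^n\,\kappa\circ\alpha\circ x.
\end{equation}
Waldhausen \cite[\S3]{W2} extended $\alpha$ to a map from the fiber sequence $G/O\to BO\to BG$ to the fiber sequence $\Omega\Wh\to Q(S^0)\to A(*)$. The map of fibers $hw\colon G/O\to\Omega\Wh$ is the {\bf Hatcher--Waldhausen map}. Thus for $x\in\pi_d(BG)$, the element $\kappa_*\alpha_*x\in\pi_d(\Wh)$ agrees up to sign with $hw_*(\partial x)$, where $\partial\colon\pi_d(BG)\to\pi_{d-1}(G/O)$ is the boundary map. For earlier examples of fibrations shown by $K$-theory not to be equivalent to smooth bundles see \cite{KW}.

\begin{fact}[{Rognes \cite[\S5]{Ro}}]\label{rognes}
After completion at $2$, the map $hw$ induces an isomorphism on homotopy groups in degrees at most $8$.
\end{fact}

\section{Non-flatness}

We identify $S^n$ with the boundary of a simplex, to which it is semialgebraically homeomorphic.

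\begin{theorem}\label{spheres}
Let $n\geq9$. There is a piecewise linear $S^n$-bundle over $S^9$ whose class in $\pi_9^s(B\Homeo(S^n)_+)$ does not come from $\pi^s_9(B\Def(S^n)^\delta_+)$. Consequently neither of the maps
\[ B\Def(S^n)^\delta\to B\Def(S^n),\qquad B\Def(S^n)^\delta\to B\Homeo(S^n) \]
is homologically $9$-connected.
\end{theorem}

\begin{proof}
The group $\pi_8(\PL/O)$ has order $2$, being the group of homotopy $8$-spheres \cite{KM}. It injects into $\pi_8(G/O)$ because $\pi_9(G/\PL)=0$ (see \cite{MM}). It maps trivially to $\pi_8(BO)=\Z$, so its generator is the boundary of an element $\zeta\in\pi_9(B\PL)$. Let $x\in\pi_9(BG)$ be the image of $\zeta$. Then $\partial x$ has order $2$ in the finitely generated group $\pi_8(G/O)$. By Fact \ref{rognes} we have $hw_*(\partial x)\neq0$, that is
\begin{equation}\label{nonzero}
\kappa_*\alpha_*x\neq0\quad\text{in }\pi_9(\Wh).
\end{equation}

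Let $\PL_n$ be the simplicial group of germs of piecewise linear homeomorphisms of $(\R^n,0)$. The map $B\PL_n\to B\PL$ is $n$-connected \cite{HW}, so $\zeta$ is represented by an $n$-dimensional microbundle over $S^9$, which we still call $\zeta$. Taking germs at a point defines a homotopy equivalence from the stabilizer of that point in $\PL(S^n)$ to $\PL_n$, the kernel being contractible by the Alexander trick \cite{KL}. So there is a piecewise linear $S^n$-bundle $p\colon E\to S^9$ with a section whose normal microbundle is $\zeta$. Collapsing onto a neighborhood of the section gives a map of degree $\pm1$ on each fiber from $E$ to the fiberwise one-point compactification of $\zeta$. Hence $p$ is fiber homotopy equivalent to a fibration of pointed $n$-spheres with stable class $x$. By (\ref{spherical}) and (\ref{nonzero}), $w(p)\colon S^9\to\Wh$ is not nullhomotopic.

Give $S^9$ its bounding framing. The classifying map
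\[ S^9\to B\PL(S^n)\to B\Def(S^n) \]
of $p$ defines an element $u\in\pi_9^s(B\Def(S^n)_+)$. Let $u'$ be its image in $\pi_9^s(B\Homeo(S^n)_+)$, and let $P$ be the universal bundle over $B\Homeo(S^n)$. Then $w(P)_*(u')$ is the homotopy class of $w(p)$, so it is nonzero. On the other hand $P$ pulls back to a flat definable bundle over $B\Def(S^n)^\delta$. By Proposition \ref{vanish}, $w(P)_*$ vanishes on the image of $\pi_9^s(B\Def(S^n)^\delta_+)$. So neither $u'$ nor $u$ comes from that group.

Finally, the mapping cone of a homologically $9$-connected map has no reduced homology, and hence no stable homotopy, in degrees at most $9$. Such a map is therefore surjective on $\pi_9^s$.
\end{proof}

The obstruction just used is torsion. For other manifolds there is a rational one. That the Bismut--Lott formula can fail for bundles of topological manifolds is known from \cite{DWW}; we include a proof in the form we need.

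\begin{lemma}\label{example}
For all sufficiently large odd $n$ there are a closed $7$-connected topological $n$-manifold $M$ and an $M$-bundle over a finite complex such that $\sum_i(-1)^i\beta_1(H_i(M;\R))\neq0$.
\end{lemma}

\begin{proof}
Let $Y$ be a wedge of $k$ copies of $S^8$, with $k$ so large that $\beta_1$ is nonzero on the standard representation $V$ of $GL_k(\Z)$. Let $H$ be the monoid of pointed self-equivalences of $Y$. Then $\pi_0(H)=GL_k(\Z)$, and $\pi_j(H)=\pi_{8+j}(Y)^k$ is finite for $1\leq j\leq6$. So $BH\to BGL_k(\Z)$ is an isomorphism in rational homology in degree $5$. We obtain a fibration $p$ with fiber $Y$, over a finite connected complex $B$ of dimension $5$, such that $\beta_1(V)\neq0$ on $B$, where now $V=H_8(Y;\R)$.

Since $Y$ is $7$-connected, both $A^{\%}(Y)\to A(*)$ and $A(Y)\to A(*)$ are $8$-connected (for the latter see \cite[\S2]{W1}). So the assembly map is $7$-connected and $\chi(p)$ lifts. By Fact \ref{index}(2) we can assume that $p$ is a bundle whose fiber is a compact topological manifold $W_0\simeq Y$. Multiply it by a disc $D^r$ with $r\geq18$, and put
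\[ W=W_0\times D^r,\qquad M=\partial W,\qquad n=\dim M>16. \]
All sufficiently large $n$ arise in this way. The pair $(W,M)$ is $(r-1)$-connected, so $M$ is $7$-connected and $H_8(M;\R)=V$. By Lefschetz duality $H_i(W,M)$ vanishes unless $i=n+1$ or $i=n-7$. Hence $M$ has homology only in degrees $0,8,n-8,n$. Passing to a double cover of $B$ if necessary, which keeps $\beta_1(V)$ nonzero, we can assume that the $M$-bundle is oriented. Then $H_{n-8}(M;\R)=V^*$, and for odd $n$ the sum in the statement is $\beta_1(V)-\beta_1(V^*)=2\beta_1(V)\neq0$.
\end{proof}

\begin{theorem}\label{rational}
For all sufficiently large odd $n$ there is a closed piecewise linear $n$-manifold $M$ such that $H_5(B\Def(M)^\delta;\Q)$ surjects neither onto $H_5(B\Def(M);\Q)$ nor onto $H_5(B\Homeo(M);\Q)$.
\end{theorem}

\begin{proof}
Take $M$ as in Lemma \ref{example}. The class
\[ \beta=\sum_i(-1)^i\beta_1(H_i(M;\R))\in H^5(B\Homeo(M);\R) \]
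is nonzero on some $y\in H_5(B\Homeo(M);\Q)$. By the classification theorem of \cite[Essay V]{KS}, the space of piecewise linear structures on $M$ is equivalent to the space of sections of a fibration over $M$ with fiber $K(\Z/2,3)$. As $M$ is $7$-connected, this space is itself a $K(\Z/2,3)$. So $M$ has a piecewise linear structure, and $B\PL(M)\to B\Homeo(M)$ is an isomorphism in rational homology. In particular $y$ is the image of a class in $H_5(B\Def(M);\Q)$. Neither this class nor $y$ comes from $B\Def(M)^\delta$, where $\beta$ vanishes by Corollary \ref{borel}.
\end{proof}

The bundle in Theorem \ref{spheres} shows that Theorem \ref{smoothing} is false for semialgebraic bundles which are not flat. By Thurston's theorem it is also false for flat bundles which are not definable. This yields actions which cannot be made definable in any o-minimal expansion of $\R$, even if we are allowed to change the space.

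\begin{corollary}\label{wild}
\leavevmode
\begin{enumerate}
\item For each $n\geq9$ there is an action of a finitely presented group $\Gamma$ by homeomorphisms of $S^n$ with the following property. If $\Gamma$ acts definably on a compact definable set $X$, then no equivariant continuous map $X\to S^n$ or $S^n\to X$ is a homotopy equivalence.
\item For each sufficiently large odd $n$ there is an action of a finitely presented group $\Gamma$ by homeomorphisms of a closed $n$-manifold $M$ with the following property. If $\Gamma$ acts definably on a compact definable set $X$, then the graded $\Gamma$-modules $H_*(X;\R)$ and $H_*(M;\R)$ are not isomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The map $B\Homeo(S^n)^\delta\to B\Homeo(S^n)$ is an isomorphism in homology \cite{Th,Mc}, hence in stable homotopy. So the class $u'$ in the proof of Theorem \ref{spheres} is represented by a flat topological $S^n$-bundle $p'$ over a closed framed $9$-manifold. On some component $B$ of this manifold $w(p')$ is not nullhomotopic. Let $\Gamma=\pi_1(B)$ act by the monodromy. An equivariant map as in the statement, if it were a homotopy equivalence, would make $p'|B$ fiber homotopy equivalent to a flat definable bundle. This contradicts Proposition \ref{vanish}.

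(2) Let $M$, $\beta$ and $y$ be as in the proof of Theorem \ref{rational}. Again by \cite{Th,Mc}, $y$ comes from $B\Homeo(M)^\delta$, so $\beta$ is nonzero on some finite connected subcomplex of that space. If $\Gamma$ is the fundamental group of this subcomplex, then $\sum_i(-1)^i\beta_1(H_i(M;\R))\neq0$ in $H^5(\Gamma;\R)$. Now apply Corollary \ref{borel}.
\end{proof}

\end{document}
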